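\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\slaz}{\setminus\{0\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\dot{\partial}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Redundant Helmholtz conditions for sprays]
{Redundant Helmholtz conditions for sprays, with and without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucataru and Dahl proved that, for a spray and a homogeneous semi-basic
$1$-form, the Helmholtz condition containing the Jacobi endomorphism
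follows from the remaining ones, except possibly in two degrees. We remove
the homogeneity of the $1$-form. The only obstruction is a residue at the
zero section, and it vanishes if the multiplier is positive semi-definite.
For every real degree of homogeneity we find the unique minimal sufficient
set of Helmholtz conditions. The Jacobi condition is needed in exactly one
degree, where in dimension at least three the exceptions are the
non-closed Weyl sprays. For the classical conditions on a positive
definite multiplier matrix, we prove that the Jacobi condition is
redundant for sprays in dimension two and in no higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold of dimension $n\ge2$. A system of second order
equations
\begin{equation}\label{sode}
\frac{d^2x^i}{dt^2}+2G^i(x,\dot x)=0
\end{equation}
on $M$ is variational when some non-degenerate multiplier matrix
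$g_{ij}(x,\dot x)$ turns it into a system of Euler-Lagrange equations.
The classical Helmholtz conditions \cite{douglas41,sarlet82} require that
$g$ is a Hessian in the velocities, that it is parallel for the dynamical
covariant derivative $\nabla$, and that it makes the Jacobi endomorphism
$\Phi$ symmetric. We call the last requirement the \emph{Jacobi
condition}. It is the only one that contains curvature, and we ask when it
can be omitted if \eqref{sode} comes from a spray.

Bucataru and Dahl \cite[Theorem 4.1]{BD09} replaced the multiplier by a
semi-basic $1$-form $\theta$ on $TM\slaz$. For a semispray $S$, they
showed that $\cL_S\theta$ is closed exactly when
\begin{equation}\label{Helm}
(H_J)\ d_J\theta=0,\quad (H_h)\ d_h\theta=0,\quad
(H_\nabla)\ \nabla d\theta=0,\quad (H_\Phi)\ d_\Phi\theta=0 .
\end{equation}
For a spray and a $(k-1)$-homogeneous $\theta$, with $k$ an integer, they
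proved that the first three conditions suffice if $k\notin\{-1,0,1\}$,
and that the first two suffice if $k=1$ \cite[Theorem 4.3]{BD09}. Their
introduction reports an earlier result of Prince for Finsler spaces, and a
claim of Sarlet that the redundancy holds in every degree. Bucataru and
Constantinescu \cite{BC15} later observed that $(H_h)$ can be arranged by
subtracting a basic form, and reduced the homogeneous problem to two
conditions. In \cite{BC23} they showed that $\nabla g=0$ alone
characterizes the geodesic spray of a Finsler metric. The projective
problem is treated in terms of multipliers by Crampin et al.\
\cite{CMS12}, where a curvature condition is retained. Wherever the Jacobi
condition is dropped in these works, the unknown is assumed to be
homogeneous.

In Theorem \ref{thm:main} we remove this assumption. For any spray and any
$\theta$ satisfying $(H_J)$ and $(H_\nabla)$, we express $d_\Phi\theta$
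through the residue of $\theta$ at the zero section. It follows that
$(H_\Phi)$ can fail over a point only if $\theta$ grows at least like
$1/|y|$, as $y\to0$, along every ray of that fibre. This rate is sharp,
and it never occurs if the multiplier is positive semi-definite. Theorem
\ref{thm:convex} then characterizes, without any curvature condition, the
sprays having a Lagrangian with positive definite Hessian.

In Theorem \ref{thm:hom} we determine, for every real $k$, all subsets of
\eqref{Helm} that imply the four conditions. For $k\ne0$ the sufficiency
part is essentially contained in \cite{BD09,BC15}. What we add is
minimality and the degree $k=0$. In that degree the redundancy is false,
even for non-degenerate forms, and Proposition \ref{prop:weyl} lists all
exceptions for $n\ge3$.

Condition $(H_\nabla)$ is slightly stronger than the classical condition
$\nabla g=0$. So it is natural to expect more than Theorem \ref{thm:main}:
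for a spray, every positive definite Hessian $g$ on $TM\slaz$ with
$\nabla g=0$ should satisfy the Jacobi condition. This is true for
homogeneous $g$. Theorem \ref{thm:mult} settles the general case. The
statement holds for $n=2$, and for reversible data in all dimensions. It
fails for every $n\ge3$, and the spray may then have no regular Lagrangian
at all. The counterexample has to be defined on whole punctured tangent
spaces, and its construction in Section \ref{sec:gyro} is the longest part
of the paper.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{BD09}, and refer to that paper for the
Fr\"olicher-Nijenhuis definitions of the operators in \eqref{Helm}. Only
their local expressions are needed here. All objects are smooth, and they
are defined on $TM\slaz$ unless we say otherwise. Forms on $M$ are
identified with their pull-backs and are called \emph{basic}. Homogeneity
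means positive homogeneity in the fibre coordinates $y^i$, of any real
degree.

\subsection{Semisprays and semi-basic $1$-forms}
Write $\partial_i=\partial/\partial x^i$ and $\dv_i=\partial/\partial y^i$,
and let $\mathbb{C}=y^i\dv_i$. For a semispray
$S=y^i\partial_i-2G^i\dv_i$ put $N^i_j=\dv_jG^i$ and
$\delta_i=\partial_i-N^l_i\dv_l$. Then
\begin{equation}\label{brackets}
[S,\dv_i]=-\delta_i+N^l_i\dv_l,\quad
[S,\delta_i]=N^l_i\delta_l+R^l_i\dv_l,\quad
[\delta_i,\delta_j]=R^l_{ij}\dv_l,
\end{equation}
where
\begin{equation}\label{jacobi}
R^i_j=2\partial_jG^i-S(N^i_j)-N^i_lN^l_j
\end{equation}
are the components of $\Phi$. The semispray is a \emph{spray} if the $G^i$
are $2$-homogeneous. In that case $S=y^i\delta_i$, the functions
$R^l_{ij}$ are $1$-homogeneous, and $R^l_j=y^iR^l_{ij}$.

The dynamical covariant derivative acts on components by
\[
\nabla\theta_i=S(\theta_i)-N^l_i\theta_l,\qquad
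\nabla g_{ij}=S(g_{ij})-N^l_ig_{lj}-N^l_jg_{il}.
\]
For a semi-basic $1$-form $\theta=\theta_idx^i$ we put
\begin{equation}\label{gb}
g_{ij}=\dv_j\theta_i=d\theta(\dv_j,\delta_i),\qquad
b_{ij}=\delta_i\theta_j-\delta_j\theta_i=d\theta(\delta_i,\delta_j).
\end{equation}
The $b_{ij}$ are the components of $d_h\theta$. The form $d_\Phi\theta$
depends only on $g$. We denote it by $K(g)$, and its components are
\[
K_{ij}=g_{jl}R^l_i-g_{il}R^l_j .
\]
Thus $(H_J)$ says that $g$ is symmetric, $(H_h)$ that $b=0$,
$(H_\nabla)$ that $\nabla g=0$ and $\nabla b=0$, and $(H_\Phi)$ that
$K(g)=0$.

\begin{definition}
A \emph{parallel Hessian} of $S$ is a tensor field $g_{ij}(x,y)$ with
\[
g_{ij}=g_{ji},\qquad \dv_lg_{ij}=\dv_jg_{il},\qquad \nabla g_{ij}=0.
\]
\end{definition}

These are the classical Helmholtz conditions with the Jacobi condition
$K(g)=0$ left out.

\subsection{The Lagrange differential}
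For a function $L$ we have $d_JL=\dv_iL\,dx^i$ and $d_hL=\delta_iL\,dx^i$.
We write $\Hess L=(\dv_i\dv_jL)$ and $E_L=\mathbb{C}L-L$, and we call $L$
\emph{regular} if $\Hess L$ is non-degenerate. The \emph{Lagrange
differential} is the semi-basic form
\[
\delta_SL=\cL_Sd_JL-dL=\big(S(\dv_iL)-\partial_iL\big)dx^i ,
\]
and $L$ is a \emph{Lagrangian for $S$} if $\delta_SL=0$. Formulae
\eqref{brackets} and Cartan's formula give
\begin{equation}\label{dSL}
\delta_SL=d_J(SL)-2d_hL=\nabla d_JL-d_hL=i_Sdd_JL+dE_L .
\end{equation}
In particular, for a spray, $d_hL=0$ holds if and only if $SL=0$ and
$\delta_SL=0$.

A \emph{Finsler function} is a positive $1$-homogeneous function whose
Hessian at $(x,y)$ is positive semi-definite with kernel $\R y$.

\begin{lem}\label{lem:spray}
Let $P$ be a Finsler function, $B$ a basic $2$-form, and $F$ a positive
$1$-homogeneous function. The equations $\delta_SP=i_SB$ and $SF=0$
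determine, point by point, a unique spray $S$. The first equation
determines $S$ up to a multiple of $\mathbb{C}$, and adding such a
multiple does not change $\delta_SF$.
\end{lem}

\begin{proof}
The first equation reads
$2G^j\dv_i\dv_jP=y^j\partial_j\dv_iP-\partial_iP-y^jB_{ji}$. The right
hand side annihilates $y$, so there is a solution $G$, unique modulo
$\R y$. Since $\mathbb{C}F=F\neq0$, the second equation fixes the
remaining freedom. The solution is smooth and $2$-homogeneous. The last
claim follows from $\mathbb{C}(\dv_iF)=0$.
\end{proof}

\subsection{The abstract Cauchy-Kowalewski theorem}
In Section \ref{sec:gyro} we use the autonomous case of Nishida's version
\cite{nishida77} of a theorem of Nirenberg \cite{nirenberg72}.

\begin{thm}\label{thm:CK}
Let $(H_\lambda)_{0<\lambda\le1}$ be Banach spaces with
$H_\lambda\subset H_{\lambda'}$ and
$\|\cdot\|_{\lambda'}\le\|\cdot\|_\lambda$ for $\lambda'<\lambda$. Let
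$C,\delta>0$. Suppose that, for all $\lambda'<\lambda$, a map $\mathcal G$
sends the ball $\|u\|_\lambda<\delta$ into $H_{\lambda'}$, and that on
this ball
\[
\|\mathcal G(u)-\mathcal G(v)\|_{\lambda'}\le
\frac{C\|u-v\|_\lambda}{\lambda-\lambda'},\qquad
\|\mathcal G(0)\|_{\lambda'}\le\frac{C}{1-\lambda'} .
\]
Then there are $r_0>0$ and a solution of $du/dr=\mathcal G(u)$, $u(0)=0$,
which for each $\lambda<1$ is a $C^1$ map from the interval
$|r|<r_0(1-\lambda)$ to the ball $\|u\|_\lambda<\delta$.
\end{thm}

\section{Semi-basic $1$-forms and the Jacobi condition}\label{sec:forms}

We first describe $K(g)$ for a parallel Hessian by two basic forms. For a
spray we identify one of them as a residue. We then apply this to
arbitrary semi-basic $1$-forms, and afterwards to homogeneous ones.

\subsection{Parallel Hessians}
Part i) of the next lemma is known, see Mestdag et al.\
\cite[Theorem 2 and Proposition 3]{MSC11}, who also credit Krupkov\'a and
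Prince. We include the short proof.

\begin{lem}\label{lem:force}
Let $S$ be a semispray and let $L$ be defined on a product of coordinate
balls in $TM\slaz$. Let $g$ and $b$ be given by \eqref{gb} for
$\theta=d_JL$.
\begin{itemize}
\item[i)] We have $\nabla g=0$ if and only if $\delta_SL=\alpha+i_SB$ for
a basic $1$-form $\alpha$ and a basic $2$-form $B$. In this case
\[
d_h\theta=B,\qquad K(g)=i_SdB-d\alpha .
\]
\item[ii)] If $\nabla g=0$ and $S$ is a spray, then $d_hE_L=\alpha$ and
$(d\alpha)_{ij}=g_{lm}R^l_{ij}y^m$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\sigma=\delta_SL$, so that $d\sigma=\cL_Sd\theta$. We evaluate this
identity on the pairs $(\dv_j,\delta_i)$ and $(\delta_i,\delta_j)$. By
\eqref{brackets} and \eqref{gb},
\begin{equation}\label{dsigma}
\dv_j\sigma_i=\nabla g_{ij}+b_{ji},\qquad
\delta_i\sigma_j-\delta_j\sigma_i=\nabla b_{ij}-K_{ij}.
\end{equation}
Hence $\nabla g=0$ exactly when $\dv_j\sigma_i$ is skew-symmetric. In that
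case $\dv_l\dv_j\sigma_i$ is symmetric in $l,j$ and skew-symmetric in
$j,i$, so it vanishes. This gives $\sigma_i=\alpha_i(x)+y^jB_{ji}(x)$ with
$B=b$, and the converse is clear. For such a $\sigma$,
\begin{align*}
\delta_i\sigma_j-\delta_j\sigma_i
&=(d\alpha)_{ij}+y^l(\partial_iB_{lj}-\partial_jB_{li})
-N^l_iB_{lj}-N^l_jB_{il}\\
&=(d\alpha)_{ij}+\nabla B_{ij}-(i_SdB)_{ij}.
\end{align*}
Comparison with \eqref{dsigma} proves i).

If $S=y^i\delta_i$, the last expression in \eqref{dSL} gives
$\sigma_j=y^ib_{ij}+\delta_jE_L$, so $\delta_jE_L=\alpha_j$. Therefore
$(d\alpha)_{ij}=[\delta_i,\delta_j]E_L=R^l_{ij}\dv_lE_L$, and
$\dv_lE_L=g_{lm}y^m$.
\end{proof}

\begin{prop}\label{prop:residue}
Let $g$ be a parallel Hessian of a spray $S$.
\begin{itemize}
\item[i)] There are a closed $2$-form $\rho$ and a closed $3$-form $T$ on
$M$, both unique, such that $K(g)=\rho+i_ST$.
\item[ii)] Let $\theta_i$ be functions near the ray $\{ty:t>0\}$ in $T_xM$
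with $\dv_j\theta_i=g_{ij}$. Then
\begin{equation}\label{residue}
\rho_{ij}(x)=\lim_{t\to0^+}t\,\theta_l(x,ty)\,R^l_{ij}(x,y).
\end{equation}
\item[iii)] If $g$ is positive semi-definite on $T_xM\slaz$, then
$\rho(x)=0$.
\end{itemize}
\end{prop}

\begin{proof}
i) Locally $g=\Hess L$, and Lemma \ref{lem:force} gives the decomposition
with $\rho=-d\alpha$ and $T=dB$. These forms are the coefficients of $K$
as an affine function of $y$. Since $T_xM\slaz$ is connected, they are
well defined on $M$.

ii) By Lemma \ref{lem:force} ii) and the homogeneity of $R^l_{ij}$,
\[
\frac{d}{dt}\,\theta_l(x,ty)R^l_{ij}(x,y)
=g_{lm}(x,ty)\,y^mR^l_{ij}(x,y)=-\frac{\rho_{ij}(x)}{t^2}.
\]
So $\theta_l(x,ty)R^l_{ij}(x,y)-\rho_{ij}(x)/t$ does not depend on $t$.

iii) Identify $T_xM$ with Euclidean $\R^n$ and fix a unit vector $u$. The
set $D=\R^n\setminus\{-tu:t\ge0\}$ is star-shaped, so there is a map
$\theta\colon D\to\R^n$ with derivative $g$. Every point of
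$D'=D\cap\{1/2\le|y|\le3/2\}$ is joined to $u$ in $D'$ by a path of length
at most $\pi+1$. Hence $|\theta|\le C$ on $D'$ for some $C$.

Let $0<t\le1/2$ and let $w\ne-u$ be a unit vector. The segment from $tu$
to $tu+w$ lies in $D$. Since $g\ge0$, the function $w\cdot\theta$ does not
decrease along it. Thus
\begin{equation}\label{monotone}
w\cdot\theta(tu)\le w\cdot\theta(tu+w)\le C .
\end{equation}
It follows that $|\theta(tu)|\le C$, and \eqref{residue} gives
$\rho(x)=0$.
\end{proof}

\subsection{Helmholtz conditions without homogeneity}
In the next theorem $|\theta|$ is the Euclidean norm of $(\theta_i)$ in
any chart.

\begin{thm}\label{thm:main}
Let $S$ be a spray, and let $\theta$ be a semi-basic $1$-form on
$TM\slaz$ with $d_J\theta=0$ and $\nabla d\theta=0$.
\begin{itemize}
\item[i)] The forms $d_h\theta$ and $d_\Phi\theta$ are basic and closed,
and for every $y\ne0$
\[
(d_\Phi\theta)_{ij}(x)=\lim_{t\to0^+}t\,\theta_l(x,ty)R^l_{ij}(x,y).
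\]
\item[ii)] Suppose that for each $x\in M$ either
\begin{equation}\label{growth}
\liminf_{t\to0^+}t\,|\theta(x,ty)|=0\quad\text{for some }y\in T_xM\slaz,
\end{equation}
or $(\dv_j\theta_i)$ is positive semi-definite on $T_xM\slaz$. Then
$d_\Phi\theta=0$.
\item[iii)] Under the hypothesis of ii), every contractible open set
$U\subset M$ carries a $1$-form $\beta$ such that $\theta-\beta$ satisfies
all conditions \eqref{Helm} on $TU\slaz$.
\end{itemize}
\end{thm}

\begin{proof}
The tensor $g$ in \eqref{gb} is a parallel Hessian, and locally
$\theta=d_JL$. By Lemma \ref{lem:force} and the connectedness of the
fibres, $B=d_h\theta$ is basic. Condition $(H_\nabla)$ includes
$\nabla B=0$. We differentiate this equation with respect to $y^l$ and
obtain
\[
\partial_lB_{ij}=(\dv_l\dv_iG^m)B_{mj}+(\dv_l\dv_jG^m)B_{im}.
\]
The cyclic sum of the right hand side over $l,i,j$ is zero, so $dB=0$.
Hence $T=0$ and $d_\Phi\theta=\rho$ in Proposition \ref{prop:residue},
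which gives i) and ii).

For iii), choose $\beta$ with $d\beta=B$ on $U$. The form $\theta-\beta$
has the same $g$ as $\theta$, and it has $b=0$.
\end{proof}

Proposition \ref{prop:weyl} below shows that \eqref{growth} cannot be
weakened to $|\theta|=O(1/|y|)$, and that non-degeneracy cannot take the
place of semi-definiteness.

\begin{remark*}
Some hypothesis on $S$ is necessary. Let a semispray $S$ and a form
$\theta$ be smooth on all of $TM$ and satisfy $(H_J)$ and $(H_\nabla)$.
The proof that $dB=0$ still applies. Evaluating $\delta_SL=\alpha+i_SB$ at
$y=0$ gives
\[
d_\Phi\theta=2\,d\big(g_{ij}(x,0)G^j(x,0)\,dx^i\big).
\]
So $(H_\Phi)$ is redundant whenever $G^i(x,0)=0$. It is not redundant for
$\ddot x=f(x)$ and $\theta=\sum y^idx^i$ if $f$ has non-zero curl.
\end{remark*}

\subsection{Homogeneous case}
We begin with the exceptional degree.

\begin{definition}
A spray is a \emph{Weyl spray} if $d_hF=Fa$ for a positive $1$-homogeneous
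function $F$ and a basic $1$-form $a$. It is \emph{non-closed} if $da$ is
not identically zero.
\end{definition}

The classical examples are the sprays of Weyl connections. For any
$1$-form $a$ on Euclidean $\R^n$, the spray
\begin{equation}\label{weyl}
G^i=\tfrac12|y|^2a_i-a(y)y^i
\end{equation}
satisfies $d_h|y|=|y|\,a$. Note that $\log|y|$ is regular, since its
Hessian has eigenvalues $\pm|y|^{-2}$.

\begin{prop}\label{prop:weyl}
\begin{itemize}
\item[i)] For a Weyl spray, the $(-1)$-homogeneous form
$\theta=d_J\log F$ satisfies $(H_J)$, $(H_h)$ and $(H_\nabla)$, while
$d_\Phi\theta=da$. A non-closed Weyl spray has no regular Lagrangian on
$TM\slaz$.
\item[ii)] Let $M$ be connected and $n\ge3$. Suppose that, for a spray
$S$, a $(-1)$-homogeneous semi-basic $1$-form $\theta$ satisfies $(H_J)$
and $(H_\nabla)$ but not $(H_\Phi)$. Then $S$ is a non-closed Weyl spray,
and $\theta=c\,d_J\log F$ for a constant $c\neq0$.
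\end{itemize}
\end{prop}

\begin{proof}
i) By \eqref{dSL}, $\delta_S\log F=d_J(i_Sa)-2a=-a$. The first claim
follows from Lemma \ref{lem:force}.

Now let $(da)_{ij}(x)\ne0$ and $\delta_SL=0$, so that $d_hE_L=0$. On
$T_xM\slaz$ the vector field $V=[\delta_i,\delta_j]$ is $1$-homogeneous,
hence complete. It satisfies $VE_L=0$ and $V\log F=(da)_{ij}(x)$. So each
of its orbits meets the compact set $F=1$, and $E_L$ attains a maximum on
$T_xM\slaz$. At that point $g_{lm}y^m=\dv_lE_L=0$, so $L$ is not regular.

ii) Homogeneity gives $\theta_i=-g_{ij}y^j$. Hence $\nabla\theta=0$, and
$c=i_S\theta$ satisfies $d_Jc=0$ and $Sc=0$. Thus $c$ is constant.

Choose a Riemannian norm $|y|$. On each fibre the closed form
$\theta_idy^i-c\,d\log|y|$ is the pull-back of a form on the unit sphere,
which is simply connected. Let $f$ be its $0$-homogeneous primitive with
mean value zero. Then $L=c\log|y|+f$ satisfies $d_JL=\theta$.

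The form $d_h\theta$ is basic and $(-1)$-homogeneous, so it vanishes. By
Lemma \ref{lem:force}, $\alpha=\delta_SL$ is basic and
$d\alpha=-d_\Phi\theta\not\equiv0$. By \eqref{dSL}, $d_hL=-\alpha$, and so
$R^l_{ij}\dv_lL=-(d\alpha)_{ij}$. If $c=0$, then $L$ has a critical point
on every fibre, which forces $d\alpha=0$. Therefore $c\ne0$, and we take
$F=e^{L/c}$ and $a=-\alpha/c$.
\end{proof}

Call a subset of \eqref{Helm} \emph{sufficient in degree $k$} if it
implies all four conditions, for every spray on an $n$-manifold and every
$(k-1)$-homogeneous semi-basic $1$-form.

\begin{thm}\label{thm:hom}
Let $n\ge2$ and $k\in\R$. A subset of \eqref{Helm} is sufficient in degree
$k$ if and only if it contains
\[
\begin{cases}
(H_J),\ (H_\nabla), & \text{if } k\notin\{0,1\},\\
(H_J),\ (H_h), & \text{if } k=1,\\
(H_J),\ (H_\nabla),\ (H_\Phi), & \text{if } k=0.
\end{cases}
\]
If $k\ne0$ and these conditions hold, then $i_S\theta/k$ is a Lagrangian
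for $S$.
\end{thm}

\begin{proof}
For $k\ne0$, condition $(H_J)$ and Euler's theorem give $\theta=d_JL$ with
$L=i_S\theta/k$. If $k=1$, then $E_L=0$ and $\delta_SL=y^ib_{ij}dx^j$. So
$(H_h)$ implies $\delta_SL=0$, and Lemma \ref{lem:force} gives the other
conditions.

Let $k\ne1$ and assume $(H_J)$ and $(H_\nabla)$. The form $d_h\theta$ is
basic and $(k-1)$-homogeneous, hence zero. This settles $k=0$. If also
$k\ne0$, then $\delta_SL$ is basic and $k$-homogeneous, hence zero, and
$(H_\Phi)$ follows.

For necessity we give, for each listed condition, an example in which it
is the only one that fails. The first three use the flat spray $G^i=0$,
for which $\Phi=0$.

\emph{Condition $(H_J)$, any $k$.} Take $\theta=|y|^{k-2}y^1dx^2$.

\emph{Condition $(H_h)$, $k=1$.} Take $\theta=d_J|y|+x^1dx^2$.

\emph{Condition $(H_\nabla)$, $k\ne1$.} The Funk metric $\Theta$ of the
unit ball is a Finsler function with $\partial_i\Theta=\Theta\dv_i\Theta$,
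see \cite{shen01}. Take $\theta=d_JL$, where $L=\Theta^k/k$, or
$L=\log\Theta$ if $k=0$. By \eqref{dSL},
$\sigma=\delta_SL=(k-1)\Theta^kd_J\Theta$. The matrix $\dv_j\sigma_i$ is
symmetric and non-zero. So \eqref{dsigma} gives $b=0$ and $\nabla g\ne0$.

\emph{Condition $(H_\Phi)$, $k=0$.} Apply Proposition \ref{prop:weyl} to
the spray \eqref{weyl} with $a=x^1dx^2$.
\end{proof}

\section{Sprays with a non-closed gyroscopic force}\label{sec:gyro}

For a positive definite parallel Hessian, Proposition \ref{prop:residue}
leaves only the $3$-form $T$. In this section we show that $T$ need not
vanish. We look for a Finsler function $P$ and a positive $1$-homogeneous
function $F$ such that $\delta_SP=i_SB$ and $d_hF=0$, where
\begin{equation}\label{defB}
B=\varepsilon\,(x^1dx^2\wedge dx^3+x^2dx^3\wedge dx^1+x^3dx^1\wedge dx^2),
\qquad \varepsilon>0.
\end{equation}
Note that $dB=3\varepsilon\,dx^1\wedge dx^2\wedge dx^3$.

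In dimension three $F$ cannot be a Finsler function, as Proposition
\ref{prop:finsler} will show. We therefore take $F=|y^3|$ on two polar
caps of directions, where $\delta_SF=0$ holds for every spray. The
equations then have to be solved only on the band between the caps. There
we divide out the flat factor of $F$, which leaves an analytic system.

\subsection{A convex profile}
Let $m(s)=\frac12(1-s^2)^2$. Let $\kappa(s)=C\exp(-1/(1-s^2))$ for $|s|<1$
and $\kappa(s)=0$ otherwise. Put $c(s)=\int_0^s\kappa/m$, and choose $C>0$
so that $c(1)=1$. These functions are smooth, and
\begin{equation}\label{profile}
\kappa=mc',\qquad \kappa'=-sc',\qquad c(s)=\pm1\ \text{ for }\pm s\ge1 .
\end{equation}
For $u>0$ and $w\in\R$ put $s=w/u$ and
\[
\varphi(u,w)=u\kappa(s)+wc(s).
\]
Then $\varphi_u=\kappa(s)\ge0$ and $\varphi_w=c(s)\in[-1,1]$, and the
Hessian of $\varphi$ is $c'(s)(dw-s\,du)^2/u$. So $\varphi$ is positive,
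convex and $1$-homogeneous, and $\varphi(u,w)=|w|$ for $|w|\ge u$.

\subsection{Solution on a band of directions}
For $\vartheta\in S^1$ consider the positive orthonormal frame
\[
e=(\cos\vartheta,\sin\vartheta,0),\quad
f=(-\sin\vartheta,\cos\vartheta,0),\quad e_3=(0,0,1).
\]
We construct the geodesics as curves $t\mapsto X(t,z,r,s,\vartheta)$ in
$\R^3$, together with the momenta $p$ of $F$ and $q$ of $P$ along them.
Letters used as subscripts of $X,\xi,p,q$ denote partial derivatives.

\begin{lem}\label{lem:band}
There are $\varepsilon,\eta>0$ and smooth $\R^3$-valued maps $X,\xi,q$,
defined near the compact annulus
$\Sigma=\{t=z=r=0,\ |s|\le1+\eta\}\subset\R^4\times S^1$, with the
following properties.
\begin{itemize}
\item[i)] On $\Sigma$ we have $X=0$, $X_t=e+se_3$, $\xi=e$,
$q=X_t/|X_t|$, and $\det(X_t,X_z,X_r)\ne0$.
\item[ii)] With $p=c(s)e_3+\kappa(s)\xi$, the $2$-forms
\[
\omega^F=d(p\cdot dX),\qquad \omega^P=d(q\cdot dX)-X^*B
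\]
satisfy $i_{\partial_t}\omega^F=i_{\partial_t}\omega^P=0$.
\end{itemize}
\end{lem}

\begin{proof}
We solve an evolution equation in $r$ for $W=(X,\xi,q)$. The remaining
equations are propagated from $r=0$, as in the proof of the
Cartan-K\"ahler theorem. Put $\mu=1+s^2$.

\smallskip\noindent\emph{Step 1: initial data.} On $r=0$ we prescribe
\begin{equation}\label{initial}
\begin{gathered}
X=t(e+se_3)+z(f+e_3),\qquad \xi=e,\qquad q=q^0+\varepsilon q^1,\\
q^0=\mu^{-1/2}(e+se_3),\qquad
q^1=\tfrac12\big(szt\,e+(zt-sz^2)f-zt\,e_3\big).
\end{gathered}
\end{equation}
We claim that $\omega^F(\partial_t,\partial_j)$ and
$\omega^P(\partial_t,\partial_j)$ vanish on $r=0$ for $j=z,\vartheta,s$.

The maps $p$ and $q^0$ do not depend on $t$ or $z$. Their derivatives in
$\vartheta$ and $s$ are multiples of $f$ and of $e_3-se$, which are
orthogonal to $X_t$. So $i_{\partial_t}$ annihilates $d(p\cdot dX)$ and
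$d(q^0\cdot dX)$ on $r=0$. Next,
\begin{align*}
dX&=e\,(dt-z\,d\vartheta)+f\,(dz+t\,d\vartheta)+e_3(s\,dt+dz+t\,ds),\\
q^1\cdot dX&=\tfrac12\big(-sz^2dz+(zt^2-2sz^2t)\,d\vartheta-zt^2ds\big).
\end{align*}
Since $X\times X_t=z(se+f-e_3)$, we obtain
\[
i_{\partial_t}d(q^1\cdot dX)=(zt-sz^2)\,d\vartheta-zt\,ds
=\det(X,X_t,dX).
\]
The last form is $\varepsilon^{-1}i_{\partial_t}X^*B$, which proves the
claim.

\smallskip\noindent\emph{Step 2: the evolution system.} For
$\dot W=(\dot X,\dot\xi,\dot q)$ define
\begin{align*}
A_j&=\dot\xi\cdot X_j-\xi_j\cdot\dot X\qquad(j=t,z,\vartheta),\\
A_s&=m\,(\dot\xi\cdot X_s-\xi_s\cdot\dot X)-(e_3-s\xi)\cdot\dot X,
\end{align*}
and, for $j=t,z,\vartheta,s$,
\[
D_j=\dot q\cdot X_j-q_j\cdot\dot X-\varepsilon\det(X,\dot X,X_j)
+3\varepsilon\int_0^t\det(X_t,\dot X,X_j)\,dt .
\]
Here the subscripts of $A$ and $D$ are labels. Write $[u]=u-u|_{t=0}$ and
\[
\cA\dot W=\big(A_t,D_t,[A_z],[A_\vartheta],[A_s],
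[D_z],[D_\vartheta],[D_s]\big).
\]
We show that \eqref{initial} and $\cA(\partial_rW)=0$ imply ii).

Take $\dot W=\partial_rW$, and write $\omega_{ij}$ for
$\omega(\partial_i,\partial_j)$. By \eqref{profile},
$\omega^F_{rj}=\kappa A_j$ for $j=t,z,\vartheta$, and
$\omega^F_{rs}=c'A_s$. Also $\omega^P_{rt}=D_t$. Hence
$\omega^F_{rt}=\omega^P_{rt}=0$. For $j=z,\vartheta,s$, the identities
$d\omega^F=0$ and $d\omega^P=-X^*dB$ give
\begin{align*}
\partial_r\omega^F_{tj}&=\partial_t\omega^F_{rj}-\partial_j\omega^F_{rt}=0,\\
\partial_r\omega^P_{tj}&=\partial_t\omega^P_{rj}
+3\varepsilon\det(X_t,X_r,X_j)-\partial_j\omega^P_{rt}
=\partial_tD_j-\partial_jD_t=0 .
\end{align*}
By Step 1, these components vanish for all $r$.

\smallskip\noindent\emph{Step 3: a right inverse.} For $0<\lambda\le1$ let
$\Omega_\lambda$ be the set of complex $(t,z,s,\vartheta)$, with
$\vartheta$ taken modulo $2\pi$, such that
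\[
|t|<1+\lambda,\qquad
\max\{|z|,\ \operatorname{dist}(s,[-1,1]),\
|\operatorname{Im}\vartheta|\}<\eta(1+\lambda).
\]
Let $H_\lambda$ be the real Banach algebra of bounded holomorphic
functions on $\Omega_\lambda$ that are real at real points, with the
supremum norm. Let $H^0_\lambda$ be the subspace of functions vanishing at
$t=0$. Dot products are extended bilinearly. Integration in $t$ has norm
at most $2$ on $H_\lambda$. By the Schwarz lemma, division by $t$ maps
$H^0_\lambda$ to $H_\lambda$ with norm at most $1$.

We regard the coefficients
$Z=(W,\partial_tW,\partial_zW,\partial_\vartheta W,\partial_sW)$ of $\cA$
as an independent variable in $(H_\lambda)^{45}$. Then
\[
\cA=\cA(Z,\varepsilon)\colon (H_\lambda)^9\longrightarrow
(H_\lambda)^2\times(H^0_\lambda)^6
\]
is a bounded linear operator that depends polynomially on
$(Z,\varepsilon)$. Let $Z_0$ be the value of $Z$ given by \eqref{initial}.
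Let $Z_*$ be obtained from $Z_0$ by setting $\varepsilon=0$ and $z=0$ in
every component. At $(Z_*,0)$, with $a=\dot X\cdot f$ and
$b=\dot X\cdot(e_3-se)$, we have
\begin{equation}\label{model}
\begin{aligned}
A_t&=\dot\xi\cdot(e+se_3), & D_t&=\dot q\cdot(e+se_3),\\
A_z&=\dot\xi\cdot(f+e_3), & D_z&=\dot q\cdot(f+e_3),\\
A_\vartheta&=t\,\dot\xi\cdot f-a, &
D_\vartheta&=t\,\dot q\cdot f-\mu^{-1/2}a,\\
A_s&=mt\,\dot\xi\cdot e_3-b,\qquad &
D_s&=t\,\dot q\cdot e_3-\mu^{-3/2}b .
\end{aligned}
\end{equation}

Prescribe $A_t,D_t$ in $H_\lambda$ and the other six left hand sides in
$H^0_\lambda$. We solve \eqref{model} as follows. First determine $a$ and
$b$ from
\[
ma+b=mtA_z-mA_\vartheta-A_s,\qquad
\mu a+b=\mu^{3/2}(tD_z-D_\vartheta-D_s).
\]
This is possible for small $\eta$, because $\mu-m\ge1/2$ on $[-1,1]$, and
it gives $a,b\in H^0_\lambda$. Put $\dot X=af+be_3$ and
\[
\dot\xi\cdot f=(A_\vartheta+a)/t,\qquad
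\dot q\cdot f=(D_\vartheta+\mu^{-1/2}a)/t .
\]
The second row of \eqref{model} now gives the $e_3$-components of
$\dot\xi$ and $\dot q$, and the first row gives their $e$-components. The
last row holds by the choice of $a$ and $b$. At no point do we divide by
$m$.

This defines a right inverse $\cR$ of $\cA(Z_*,0)$. It commutes with
restriction to smaller $\lambda$, and its norm is bounded independently of
$\lambda$ and of small $\eta$. Formulae \eqref{model} also show that
$\dot W_*=(f,0,0)$ lies in the kernel of $\cA(Z_*,0)$.

\smallskip\noindent\emph{Step 4: existence.} There is a $\delta>0$,
independent of $\lambda$ and of small $\eta$, such that
$\|\cA\cR-\operatorname{Id}\|\le1/2$ whenever
$\|Z-Z_*\|_\lambda<2\delta$ and $\varepsilon<\delta$. For such $Z$ put
\[
\cN(Z)=\dot W_*-\cR(\cA\cR)^{-1}\cA\dot W_* .
\]
Then $\cA\,\cN(Z)=0$ and $\|\cN(Z)-\dot W_*\|_\lambda=O(\delta)$. The map
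$\cN$ is smooth, commutes with restrictions, and is Lipschitz uniformly in
$\lambda$. Since $\det(e+se_3,f+e_3,f)=-1$, we can take $\delta$ so small
that $\det(e+se_3,f+e_3,\dot X)\neq0$ for the first component $\dot X$ of
$\cN(Z)$. We then fix $\eta>0$ and $0<\varepsilon<\delta$ so small that
$\|Z_0-Z_*\|_1<\delta$.

By Cauchy's estimate, each first derivative maps $H_\lambda$ to
$H_{\lambda'}$ with norm at most $1/(\eta(\lambda-\lambda'))$. So Theorem
\ref{thm:CK} applies to $u=Z-Z_0$ and the equation
\[
\frac{dZ}{dr}=\big(\cN(Z),\partial_t\cN(Z),\partial_z\cN(Z),
\partial_\vartheta\cN(Z),\partial_s\cN(Z)\big),\qquad Z(0)=Z_0 .
\]
The right hand side is a smooth map from a ball in $(H_\lambda)^{45}$ to
$(H_{\lambda'})^{45}$ for all $\lambda'<\lambda$. By induction on the
number of derivatives, the solution is smooth in $r$ for $|r|<r_0/2$, with
values in $(H_{1/4})^{45}$.

The last four blocks of $Z$ remain the derivatives of the first block $W$,
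because the differences vanish at $r=0$ and have zero $r$-derivative.
Hence $\cA(\partial_rW)=0$. On real points, Step 2 gives ii). Property i)
follows from \eqref{initial} and the choice of $\delta$.
\end{proof}

\subsection{Extension to all directions and all dimensions}
Fix $\varepsilon$ and $\eta$ as in Lemma \ref{lem:band}. Write
$x'=(x^1,x^2)$, $y'=(y^1,y^2)$, and
\[
\Lambda(u)=\begin{pmatrix}u&u^2-\frac32\varepsilon\\[2pt]
u^2+\frac32\varepsilon&-u\end{pmatrix}.
\]
Property iii) below will be used to exclude regular Lagrangians.

\begin{prop}\label{prop:gyro}
For every $n\ge3$ there are a ball $M\subset\R^n$ centred at $0$, a spray
$S$ on $M$, and $1$-homogeneous functions $F,P$ on $TM\slaz$ such that:
\begin{itemize}
\item[i)] $F>0$, $\Hess F\ge0$ and $d_hF=0$;
\item[ii)] $P$ is a Finsler function and $\delta_SP=i_SB$, with $B$ given
by \eqref{defB};
\item[iii)] near $(x,y)=(0,e_3)$ we have
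$(2G^1,2G^2)=(y^3)^2\Lambda(x^3)x'$, and $G^i=0$ for $i\ge3$.
\end{itemize}
\end{prop}

\begin{proof}
In Steps 1--3 we take $n=3$. We shrink $M$ finitely many times without
changing the notation.

\smallskip\noindent\emph{Step 1: the function $F$.} Let
$s_0(y)=y^3/|y'|\in[-\infty,\infty]$. By Lemma \ref{lem:band} i), the map
$(X,X_t/|X_t|)$ into $\R^3\times S^2$ is injective on $\Sigma$ and has
invertible differential there. So it maps a neighbourhood of $\Sigma$
diffeomorphically onto an open set containing
$M\times\{|s_0|\le1+\eta\}$, for a small ball $M$. We may thus regard
$s,\vartheta,\xi,p,q$ as $0$-homogeneous functions on the cone
\[
\mathcal U=\{(x,y)\in TM\slaz:\ |s_0(y)|<1+\eta\}.
\]
Over $x=0$ we have $s=s_0$, so we may assume that $|s-s_0|<\eta/4$ on
$\mathcal U$.

The curves $t\mapsto X$, traversed with constant Euclidean speed, are the
geodesics of a spray $S'$ on $\mathcal U$. By Lemma \ref{lem:band} ii),
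\[
i_{S'}d(p\cdot dx)=0,\qquad i_{S'}d(q\cdot dx)=i_{S'}B .
\]
Evaluation on $\dv_i$ gives $y\cdot\dv_ip=y\cdot\dv_iq=0$. Therefore the
$1$-homogeneous functions $F=p\cdot y$ and $P_1=q\cdot y$ satisfy
$d_JF=p\cdot dx$ and $d_JP_1=q\cdot dx$. By \eqref{dSL},
\begin{equation}\label{onband}
\delta_{S'}F=0,\qquad \delta_{S'}P_1=i_{S'}B\qquad\text{on }\mathcal U .
\end{equation}

Where $|s_0|>1+\eta/4$ we have $p=\pm e_3$ and $F=|y^3|$. We extend $F$ to
$TM\slaz$ by this formula. Over $x=0$ we have $F=\varphi(|y'|,y^3)$ and
$P_1=|y|$ on $\mathcal U$. In particular $F>0$ if $M$ is small.

To check convexity, use $(x,s,\vartheta)$ as coordinates near $\Sigma$ and
put $Y=X_t$. In this paragraph derivatives are taken at fixed $x$. At
$x=0$ we have $Y=e+se_3$ and $\xi=e$, so $Y,Y_s,Y_\vartheta$ is a basis
for small $x$. The Hessian of $F$ at $Y$ annihilates $Y$, and its value on
$(Y_i,Y_j)$ is $p_i\cdot Y_j$ for $i,j\in\{s,\vartheta\}$. By
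\eqref{profile},
\[
p_s=c'(e_3-s\xi+m\xi_s),\qquad p_\vartheta=c'm\,\xi_\vartheta .
\]
We compute the off-diagonal entry as $p_\vartheta\cdot Y_s$. The matrix of
the Hessian on $Y_s,Y_\vartheta$ is then
\[
c'(s)\begin{pmatrix}1+O(|x|)&m\,O(|x|)\\ m\,O(|x|)&m\,(1+O(|x|))
\end{pmatrix},
\]
uniformly in $(s,\vartheta)$. Since $c'\ge0$ and $m$ is non-negative and
bounded, this matrix is positive semi-definite for small $x$.

\smallskip\noindent\emph{Step 2: the function $P$ and the spray.} Let
$\beta=\frac{\varepsilon}{2}x^3(x^1dx^2-x^2dx^1)$, and for $y^3>0$ put
\[
P_2=y^3+\frac{|y'|^2}{2y^3}-\frac{y^3}{2}\,x'\cdot\Lambda(x^3)x'+\beta(y).
\]
Choose $0$-homogeneous cut-off functions $\chi_1(y)$ and $\chi_2(y)$ as
follows. The first is supported in $\{|s_0|<1+\eta\}$ and equals $1$ on
$\{|s_0|\le1+\eta/2\}$. The second equals $1$ near $e_3$ and is supported
in a cone of small angle $\nu$ about $e_3$, and its derivatives of order
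$j\le2$ on the unit sphere are $O(\nu^{-j})$. Put
\[
P=|y|+\chi_1(P_1-|y|)+\chi_2(P_2-|y|).
\]
Over $x=0$ the second term vanishes. The third is $O(\nu^2)$ in $C^2$ on
the unit sphere, because $P_2(0,y)-|y|$ vanishes to fourth order at $e_3$.
So $P$ is a Finsler function if first $\nu$ and then $M$ are chosen small.

Let $S$ be the spray with $\delta_SP=i_SB$ and $SF=0$ given by Lemma
\ref{lem:spray}. On $\{|s_0|<1+\eta/2\}$, that lemma and \eqref{onband}
give $\delta_SF=\delta_{S'}F=0$. On $\{|s_0|>1+\eta/4\}$ we have
$F=\pm y^3$, so $\delta_SF=0$ there as well. By \eqref{dSL}, $d_hF=0$.

\smallskip\noindent\emph{Step 3: the spray near $(0,e_3)$.} There $F=y^3$,
so $G^3=0$, and $P=P_2$. We have $\delta_S(\beta(y))=i_Sd\beta$ and
\[
B-d\beta=\tfrac32\varepsilon\,(x^1dx^2-x^2dx^1)\wedge dx^3 .
\]
Let $\Lambda^+$ be the symmetric part of $\Lambda(x^3)$. The first two
components of $\delta_SP=i_SB$ read
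\[
-(2G^1,2G^2)/y^3+y^3\Lambda^+x'=-\tfrac32\varepsilon\,y^3(-x^2,x^1),
\]
and this is iii).

\smallskip\noindent\emph{Step 4: from $n$ to $n+1$.} Let $S,F,P$ be given
in dimension $n$. After shrinking $M$, we may assume that $F/|y|$ and
$P/|y|$ are bounded above and below by positive constants. On $M\times\R$
write $w=y^{n+1}$. On the set $y\ne0$ consider the spray
$S'=S+w\,\partial_{n+1}$. Its horizontal vector fields annihilate $F$ and
$w$, and hence every function of $(F,w)$.

Put $\widetilde F=\varphi(F,w)$, extended by $|w|$ across $y=0$. This
function is smooth and positive. Its Hessian is positive semi-definite,
because $\varphi$ is convex and $\varphi_u\ge0$.

Put $Q_1=P+\sqrt{F^2+w^2}$. On $y\ne0$ we have $\delta_{S'}Q_1=i_{S'}B$,
and on each fibre
\[
\Hess Q_1\ge\Hess P+\frac{(F\,dw-w\,dF)^2}{(F^2+w^2)^{3/2}} .
\]
So $\Hess Q_1$ is positive semi-definite with kernel spanned by $(y,w)$.

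It remains to smooth $Q_1$ near $y=0$, which we do with a regularized
maximum. Let $Q_2=((1+\nu)^2w^2+\nu^2|y|^2)^{1/2}$. If $\nu>0$ is small,
then $Q_2\le|w|+P/2\le Q_1-P/2$ on $\{|w|\le2F\}$. On $\{y=0\}$ we have
$Q_2=(1+\nu)Q_1$. Define
\[
\widetilde P=\psi(Q_1,Q_2),\qquad
\psi(a,b)=\tfrac12\big(a+b+\varphi(\tau(a+b),a-b)\big).
\]
We have $\psi=\max(a,b)$ when $|a-b|\ge\tau(a+b)$. So for small $\tau>0$,
$\widetilde P=Q_1$ on $\{|w|\le2F\}$ and $\widetilde P=Q_2$ near
$\{y=0\}$. The function $\psi$ is positive, convex and $1$-homogeneous,
with $\psi_a,\psi_b\ge0$ and $\psi_a+\psi_b\ge1$. Hence
$\Hess\widetilde P\ge\psi_a\Hess Q_1+\psi_b\Hess Q_2$ on $y\neq0$, and
$\widetilde P$ is a Finsler function.

Let $\widetilde S$ be the spray that Lemma \ref{lem:spray} assigns to
$\widetilde P$, $B$ and $\widetilde F$. By uniqueness, $\widetilde S=S'$
on $\{|w|<2F\}$. This gives iii), and
$\delta_{\widetilde S}\widetilde F=0$ on that set. On $\{|w|>F\}$ we have
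$\widetilde F=\pm w$, so $\delta_{\widetilde S}\widetilde F=0$ there too.
Thus $d_h\widetilde F=0$ by \eqref{dSL}. Restriction to a ball completes
the induction.
\end{proof}

\section{The inverse problem of the calculus of variations}

We now apply the preceding results to Lagrangians with positive definite
Hessian, first in terms of a semi-basic $1$-form and then in terms of a
multiplier matrix.

\subsection{Sprays with a convex Lagrangian}
Call a semi-basic $1$-form \emph{positive} if the matrix $(\dv_j\theta_i)$
is positive definite on $TM\slaz$.

\begin{thm}\label{thm:convex}
A spray $S$ has a Lagrangian on $TM\slaz$ with positive definite Hessian
if and only if there is a positive semi-basic $1$-form $\theta$ with
\[
d_J\theta=0,\qquad d_h\theta=0,\qquad\nabla d\theta=0 .
\]
One such Lagrangian is
\begin{equation}\label{Lint}
L(x,y)=\int_0^1\theta_i(x,ty)\,y^i\,dt .
\end{equation}
If $H^2(M,\R)=0$, then the condition $d_h\theta=0$ can be omitted from the
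criterion.
\end{thm}

\begin{proof}
If $\delta_SL=0$, then $\theta=d_JL$ satisfies the conditions by Lemma
\ref{lem:force}.

Conversely, let $\theta$ be as stated. Theorem \ref{thm:main} gives
$d_\Phi\theta=0$. So in Lemma \ref{lem:force} we have $B=0$ and
$d\alpha=0$, and $\cL_S\theta$ is closed. Its restriction to a fibre is
$\theta_idy^i$. Inequality \eqref{monotone} holds with a constant
independent of $u$, so $\theta$ is bounded near the origin of each fibre.

Let $U\subset M$ be a coordinate ball. If $n\ge3$, then $TU\slaz$ is
simply connected. If $n=2$, the period of $\cL_S\theta$ can be computed on
arbitrarily small circles in a fibre, so it is zero. In both cases
$\cL_S\theta=dL_U$ on $TU\slaz$. Then $d_JL_U=\theta$ and $\delta_SL_U=0$.

Since $\theta$ is bounded near the origin and spheres are connected,
$L_U(x,y)$ has a limit $\ell(x)$ as $y\to0$ in $T_xM$. Moreover
$E_{L_U}(x,y)\to-\ell(x)$, and \eqref{Lint} equals $L_U-\ell$. By Lemma
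\ref{lem:force} ii), $E_{L_U}$ is constant along horizontal curves. If
$(x(u),y(u))$ is horizontal, then so is $(x(u),ty(u))$ for every $t>0$.
Letting $t\to0$, we see that $\ell(x(u))$ is constant. Every smooth curve
in $U$ has local horizontal lifts, so $\ell$ is constant. Hence
\eqref{Lint} is smooth, $d_JL=\theta$ and $\delta_SL=0$.

Finally, without $(H_h)$ the form $d_h\theta$ is still basic and closed,
by Theorem \ref{thm:main}. If it equals $d\beta$ on $M$, we replace
$\theta$ by $\theta-\beta$.
\end{proof}

\subsection{Helmholtz conditions for a multiplier matrix}
A spray is \emph{reversible} if $G^i(x,-y)=G^i(x,y)$.

\begin{thm}\label{thm:mult}
\begin{itemize}
\item[i)] Let $g$ be a positive definite parallel Hessian of a spray $S$.
Then $K(g)=0$ in each of the following cases: $n=2$; $g$ is homogeneous;
$S$ is reversible and $g(x,-y)=g(x,y)$. For any reversible $S$, the
multiplier $g(x,y)+g(x,-y)$ satisfies all the classical Helmholtz
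conditions.
\item[ii)] For every $n\ge3$ there is a spray on an $n$-dimensional ball
with a positive definite parallel Hessian $g$ on $TM\slaz$ such that
$K(g)$ does not vanish identically on any fibre. Moreover, there is a
point of $TM\slaz$ near which this spray has no regular Lagrangian.
\end{itemize}
\end{thm}

\begin{proof}
i) By Proposition \ref{prop:residue}, $K(g)=i_ST$. If $n=2$, then $T=0$.

If $g$ is $(k-2)$-homogeneous, then $K(g)$ is $k$-homogeneous, so $T=0$
unless $k=1$. In that case $g_{ij}y^j$ does not depend on $y$, because
$\dv_l(g_{ij}y^j)=\mathbb{C}g_{il}+g_{il}=0$. Then $g_{ij}y^iy^j$ is
linear in $y$, which contradicts positivity.

If $S$ is reversible, then $N^i_j$ is odd and $R^i_j$ is even in $y$. So
$g(x,-y)$ is again a parallel Hessian. If $g$ is even, then $K(g)$ is even
while $i_ST$ is odd, and both vanish.

ii) Take $S,F,P$ from Proposition \ref{prop:gyro}, and put
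$L=\frac12F^2+P$. On each fibre
\[
g=\Hess L=F\Hess F+dF\otimes dF+\Hess P .
\]
All three terms are positive semi-definite. The last has kernel $\R y$, on
which the second is positive. So $g$ is positive definite. From $d_hF=0$
we get $\delta_SL=i_SB$. By Lemma \ref{lem:force}, $g$ is a parallel
Hessian and $K(g)=i_SdB$, where $dB$ vanishes nowhere.

Now let $\hat L$ be any Lagrangian for $S$ near $(0,e_3)$, and let
$\hat g=\Hess\hat L$. We use the algebraic test that goes back to Douglas
\cite{douglas41}. By Proposition \ref{prop:gyro} iii), the curve
$u\mapsto ue_3$ is a geodesic for small $u$. Along it $N^i_j=0$, and
\eqref{jacobi} gives $(R^i_j)=\Lambda(u)\oplus0$. Since $\nabla\hat g=0$,
the matrix $\hat g$ is constant along this geodesic. Since $K(\hat g)=0$,
the product $\hat g\,(\Lambda(u)\oplus0)$ is symmetric for all small $u$.

The matrices $\Lambda(u)$ span the trace-free $2\times2$ matrices. Hence
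$\hat g\,(A\oplus0)$ is symmetric for every trace-free $A$. An invertible
$A$ gives $\hat g_{i1}=\hat g_{i2}=0$ for $i\ge3$. The three choices
\[
A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
give $\hat g_{12}=\hat g_{11}=\hat g_{22}=0$. So $\hat g$ is degenerate at
$(0,e_3)$.
\end{proof}

The Hessian of the function $F$ in Section \ref{sec:gyro} vanishes on two
caps. The last result shows that in dimension three some such degeneracy
is unavoidable.

\begin{prop}\label{prop:finsler}
Let $S$ be the geodesic spray of a Finsler function $F$ on a
$3$-manifold. Then every parallel Hessian $g$ of $S$, of any rank and
signature, satisfies $K(g)=0$.
\end{prop}

\begin{proof}
Fix $x$ and let $I$ be the indicatrix $F=1$ in $T_xM$. Since $d_hF=0$, the
vector fields $R^l_{ij}\dv_l$ and $R^l_j\dv_l$ are tangent to $I$. The
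closed form $g_{lm}y^mdy^l$ on $T_xM\slaz$ has a primitive. At a maximum
of this primitive on $I$, Lemma \ref{lem:force} ii) gives $\rho(x)=0$.

Let $g^0=\Hess(F^2/2)$, so that $K(g^0)=0$. The $2$-sphere $I$ carries no
line field. Hence at some $y\in I$ the restriction of $g$ to $T_yI$ is a
multiple of the restriction of $g^0$. Since $(R^l_j)$ maps into $T_yI$,
the form $K(g)=i_ST$ vanishes on $T_yI$ at this point. As
$T_xM=\R y\oplus T_yI$, we conclude that $T(x)=0$.
\end{proof}

We do not know whether Proposition \ref{prop:finsler} remains true for
Finsler sprays in dimension $n\ge4$.

\end{document}
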